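# Exact values and sharp asymptotics for the Gromov–Hausdorff distance between spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim, Mémoli and Smith proved that $\frac12\arccos\frac{-1}{m+1}\le d_{GH}(S^m,S^n)<\frac\pi2$ for $1\le m<n$. We show that the lower bound is the exact distance for $(S^2,S^4)$, and for every dimension gap up to about $2\log_2m$ when $m$ is large. We show that it is asymptotically exact for all $n\le 2m$. Finally, we determine $\frac\pi2-d_{GH}(S^m,S^n)$ up to absolute constant factors for all $3\le m<n$.

## 1. Introduction

Spheres have radius one and carry the geodesic metric $d$. For integers $1\le m<n$ put
$$g_{m,n}=d_{GH}(S^m,S^n),\qquad \zeta_m=\arccos\Big(-\frac1{m+1}\Big).$$
The main theorems of Lim, Mémoli and Smith [LMS, Theorems A and B] state that
$$\zeta_m/2\le g_{m,n}<\pi/2. \tag{1}$$

### Best previous results

**Exact values.** The lower bound in (1) is attained for $(m,n)=(1,2),(1,3),(2,3)$ [LMS] and $(3,4)$ [RM]. Kim, Lim and Mémoli [KLM] proved that it is attained whenever $n=m+1$. Harrison and Jeffs [HJ] determined every $g_{1,n}$; see also [RM]. To my knowledge, no value with $m\ge2$ and $n\ge m+2$ was known.

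**The topological bound.** Adams et al. [A+] proved $2g_{m,n}\ge c_{m,n}\ge\zeta_m$. Here $c_{m,n}$ is the infimal scale at which the Vietoris–Rips complex of $S^m$ receives a continuous odd map from $S^n$. Write $\lfloor\log_2(m+1)\rfloor=4a+b$ with $0\le b\le3$, and put $R_m=8a+2^b$. This Hurwitz–Radon number satisfies
$$0\le R_m-2\lfloor\log_2(m+1)\rfloor\le2 .$$
Lim, Mémoli and Wang [LMW2] proved that $c_{m,n}=\zeta_m$ for $m<n\le m+R_m$. This does not determine $g_{m,n}$, since $2g_{m,n}$ can exceed $c_{m,n}$ [LMW1].

**Asymptotics.** By [KLM], $g_{m,n}\to\pi/4$ when $n-m=o(m)$. By [LMW1, Main Theorem (II)], for all $1\le m<n$,
$$\frac\pi2-g_{m,n}\le\sqrt{\frac mn}\left(\frac\pi2+\sqrt{\log\frac{en}m}\right). \tag{2}$$
For fixed $m\ge2$, [HJ] gives $\frac\pi2-g_{m,n}=\Omega(n^{-1/2})$, which is the correct order for $m=2$.

### New results

**Theorem 1 (exact values).** We have $g_{m,n}=\zeta_m/2$ in each of the following cases:

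- (a) $m\ge10^{15}$ and $m<n\le m+R_m$;
- (b) $(m,n)=(2,4)$.

Thus for every fixed $k$ we obtain $g_{m,m+k}$ for all but finitely many $m$. For large $m$, part (a) covers the whole range in which [LMW2] proves $c_{m,n}=\zeta_m$.

**Theorem 2 (proportional dimensions).** For each $\lambda\ge2$ there is $C_\lambda$ such that, for $2\le m<n\le\lambda m$,
$$g_{m,n}\le\arccos\frac1{\sqrt\lambda}+C_\lambda\sqrt{\frac{\log m}m}.$$
In particular, $g_{m,n}=\frac\pi4+O\big(\sqrt{\log m/m}\big)$ uniformly for $m<n\le2m$.

**Theorem 3 (distance from $\pi/2$).** There is an absolute constant $c>0$ such that, for all $3\le m<n$,
$$c\sqrt{\frac mn\log\frac{en}m}\ \le\ \frac\pi2-g_{m,n}\ \le\ \Big(1+\frac\pi2\Big)\sqrt{\frac mn\log\frac{en}m}.$$
Moreover, as $n/m\to\infty$, uniformly in $m\ge3$,
$$(1-o(1))\sqrt{\frac{m-2}n\log\frac nm}\ \le\ \frac\pi2-g_{m,n}\ \le\ (1+o(1))\sqrt{\frac mn\log\frac nm}.$$

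The right-hand inequalities follow from (2), and the left-hand ones are new. When also $m\to\infty$, they give an asymptotic formula.

I have not optimized the threshold $10^{15}$. I do not claim that the ranges $n\le m+R_m$ and $n\le 2m$ are maximal.

The main new tool is Lemma 5, a multivalued map built from many random projections. The use of antipodal symmetry and of the equator in Lemma 4 comes from [LMS]. Moving simplex vertices towards the equatorial projection appears in [RM] and [KLM]. Hurwitz–Radon families of simplices appear in [LMW2]. The proof of Theorem 3 follows [HJ] in matching finite antipodal configurations.

## 2. Preliminaries

We use the formula $d_{GH}=\frac12\inf_R\operatorname{dis}R$. Here $R$ ranges over correspondences, and $\operatorname{dis}R$ is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in R$.

We regard $S^m$ as the unit sphere of $V=\mathbb R^{m+1}\subset\mathbb R^{n+1}$, so that $S^m\subset S^n$. A relation is *odd* if it is invariant under $(x,y)\mapsto(-x,-y)$.

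**Lemma 4.** Let $0<\gamma\le\pi/2$, and let $R\subset S^n\times S^m$ be an odd relation that projects onto $S^n$. Suppose that for all $(x,y),(x',y')\in R$:

1. $d(x,y)\le\pi-\gamma$;
2. if $\delta:=d(x,x')\le\gamma$, then $d(y,y')\le\pi-\gamma+\delta$, or equivalently $\langle y,y'\rangle\ge-\cos(\gamma-\delta)$.

Then $g_{m,n}\le(\pi-\gamma)/2$.

*Proof.* The inequality $d(y,y')-d(x,x')\le\pi-\gamma$ holds for all pairs, since it is trivial when $\delta>\gamma$. Applying it to $(x,y)$ and $(-x',-y')$ gives $d(x,x')-d(y,y')\le\pi-\gamma$.

Now add to $R$ all pairs $(w,w)$ with $w\in S^m$. The result is a correspondence. Its distortion is still at most $\pi-\gamma$, because $|d(x,w)-d(y,w)|\le d(x,y)$. ∎

The identity $|a-b|^2=(|a|-|b|)^2+|a||b|\,\big|\frac a{|a|}-\frac b{|b|}\big|^2$ gives
$$\Big|\frac a{|a|}-\frac b{|b|}\Big|\le\frac{|a-b|}r\qquad\text{if }|a|,|b|\ge r>0. \tag{3}$$

We also use three standard facts. Let $U$ be uniform on the unit sphere of $\mathbb R^N$, and let $t>0$.

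- **(F1)** If $|b|\le1$, then $\mathbb P(|\langle U,b\rangle|>t)\le2e^{-Nt^2/2}$ [B, Lemma 2.2].
- **(F2)** If $\Pi$ is an orthogonal projection of rank $m<N$, then $\mathbb P(|\Pi U|<\sqrt{m/N}-t)\le e^{-Nt^2}$. This follows from the bound $\mathbb P(|\Pi U|^2\le\beta m/N)\le e^{m(1-\beta+\log\beta)/2}$ for $0<\beta<1$ [DG, Lemma 2.2].
- **(F3)** The unit sphere of $\mathbb R^N$ has a Euclidean $t$-net with at most $(1+2/t)^N$ points.

## 3. Tagged random projections

A projection can be normalized with good control only away from its kernel. We therefore use many projections and let each point use those for which it is typical. To each image we add, with both signs, a tag vector that identifies the projection. The tags halve the inner products between images under different projections.

**Lemma 5.** Let $T\subset S^m$ be finite, let $0<\varepsilon<1$ and $0<r\le\sqrt{m/(n+1)}-\varepsilon$, and put $\eta=2\varepsilon/r^2$. Assume that
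$$2000\,(|T|+n+1)\,e^{-m\varepsilon^2/8}\le\varepsilon. \tag{4}$$
Then there are nonempty sets $Q(x)\subset S^m$, for $x\in S^n$, with $Q(-x)=-Q(x)$ and the following properties.

- (a) If $q\in Q(x)$ and $p\in T\cup\{x\}$, then $|\langle q,p\rangle|\le\eta$.
- (b) If $q\in Q(x)$, $q'\in Q(x')$ and $t=|x-x'|/(2r)$, then
$$\langle q,q'\rangle\ge-t\qquad\text{or}\qquad\langle q,q'\rangle\ge-\min\{t,\tfrac12\}-\eta .$$

*Proof.* Put $N=n+1$ and $\mu=\sqrt{m/N}$. Let $\Pi:\mathbb R^N\to V$ be the projection onto the first $m$ coordinates. For $1\le i\le3N$ choose independent Haar-distributed $O_i\in O(N)$ and $G_i\in O(V)$, and set
$$A_i=G_i\Pi O_i,\qquad\tau_i=G_ie_{m+1},\qquad E_i(x)=\{A_ix,\tau_i\}.$$
Then $\|A_i\|\le1$, and the unit vector $\tau_i$ is orthogonal to the range of $A_i$.

Call the index $i$ *$\varepsilon$-good for $x$* if $|A_ix|\ge\mu-\varepsilon$ and
$$|\langle a,b\rangle|\le\varepsilon\quad\text{for all }a\in E_i(x),\ \ b\in T\cup\{x\}\cup\bigcup_{j\ne i}E_j(x).$$

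*Step 1: with positive probability, every $x$ has an $\varepsilon$-good index.*

Fix $x$, and suppose that no index is $\varepsilon/2$-good for $x$. For each $i$ select one violated condition. It involves at most one other index; if there is one, join it to $i$ by an edge. Every subgraph of the resulting graph has at most as many edges as vertices, so it has a vertex of degree at most two. The graph is therefore 3-colourable. Hence there is a set $I$ of $N$ indices such that each $i\in I$ violates a condition involving no other index of $I$.

Now fix a set $I$ of $N$ indices, and condition on all $(O_j,G_j)$ with $j\notin I$. The $N$ events "$i$ violates a condition involving no other index of $I$", for $i\in I$, are then independent. By (F1) and (F2), each has probability at most
$$(4|T|+24N)e^{-m\varepsilon^2/8}<\varepsilon/72,$$
where we used (4). There are at most $8^N$ choices of $I$. So the probability that $x$ has no $\varepsilon/2$-good index is less than $(\varepsilon/9)^N$.

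By (F3), $S^n$ has an $\varepsilon/4$-net with at most $(9/\varepsilon)^N$ points. Fix an outcome in which every net point has an $\varepsilon/2$-good index. All quantities in the definition of goodness are 2-Lipschitz in $x$. Thus every $x\in S^n$ has an $\varepsilon$-good index.

*Step 2: the sets $Q(x)$.* Define
$$Q(x)=\Big\{\frac1{\sqrt2}\Big(\frac{A_ix}{|A_ix|}\pm\tau_i\Big):\ i\text{ is $\varepsilon$-good for }x\Big\},$$
with both signs allowed. These are unit vectors. The points $x$ and $-x$ have the same good indices, so $Q(-x)=-Q(x)$. Property (a) holds because $(\varepsilon/r+\varepsilon)/\sqrt2\le\eta$.

For (b), let $q,q'$ come from indices $i,j$, and put $\sigma=A_ix/|A_ix|$ and $\sigma'=A_jx'/|A_jx'|$.

If $i=j$, then by (3)
$$\langle q,q'\rangle\ge\frac{\langle\sigma,\sigma'\rangle-1}2=-\frac{|\sigma-\sigma'|^2}4\ge-\frac{|\sigma-\sigma'|}2\ge-t.$$

If $i\ne j$, then
$$|\langle\sigma,\sigma'\rangle|\le\frac{|\langle\sigma,A_jx\rangle|+|x-x'|}r\le\frac\varepsilon{r^2}+2t,$$
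and also $|\langle\sigma,\sigma'\rangle|\le1$. Since $i$ is good for $x$ and $j$ is good for $x'$, each of $|\langle\sigma,\tau_j\rangle|$, $|\langle\tau_i,\sigma'\rangle|$ and $|\langle\tau_i,\tau_j\rangle|$ is at most $\varepsilon/r^2$. Hence $|\langle q,q'\rangle|\le\min\{t,\frac12\}+\eta$. ∎

## 4. Proof of Theorem 2

By enlarging $C_\lambda$, we may assume that $m$ is large in terms of $\lambda$. Take
$$T=\varnothing,\qquad\varepsilon=4\sqrt{\log m/m},\qquad r=\lambda^{-1/2}-2\varepsilon.$$
Since $e^{-m\varepsilon^2/8}=m^{-2}$, Lemma 5 applies. Put $\gamma=2\arcsin r\le\pi/2$. We have $\eta=O_\lambda(\varepsilon)$, so we may assume $\eta\le\frac14$ and $2\eta<\gamma$.

Let $q\in Q(x)$ and $q'\in Q(x')$ with $\delta=d(x,x')\le\gamma$. Then
$$t=\frac{\sin(\delta/2)}{\sin(\gamma/2)}\le\frac{\sin\delta}{\sin\gamma}\le\cos(\gamma-\delta).$$
The last step uses $\sin\delta=\sin\gamma\cos(\gamma-\delta)-\cos\gamma\sin(\gamma-\delta)$.

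The function $\arccos$ is 2-Lipschitz on $[-\frac34,\frac34]$. So either alternative in Lemma 5(b) gives
$$d(q,q')\le\arccos(-t)+2\eta\le\pi-\gamma+\delta+2\eta.$$
By Lemma 5(a), $d(x,q)\le\frac\pi2+2\eta\le\pi-\gamma+2\eta$.

Apply Lemma 4, with $\gamma-2\eta$ in place of $\gamma$, to the relation $\{(x,q):q\in Q(x)\}$. It gives
$$g_{m,n}\le\arccos r+\eta=\arccos(\lambda^{-1/2})+O_\lambda(\varepsilon).$$
The last assertion of the theorem follows from the case $\lambda=2$ and (1). ∎

## 5. Proof of Theorem 1(a)

Throughout this section $m\ge10^{15}$, $k=n-m\le R_m$ and $\kappa=1/(m+1)$.

We use regular simplices near the sphere $S^{k-1}\subset V^\perp$, and Lemma 5 elsewhere. A small push towards the equatorial projection then absorbs all the errors of the random construction.

### 5.1 A family of simplices

**Lemma 6.** There are 1-Lipschitz maps $u_1,\dots,u_{m+2}:S^{k-1}\to S^m$, for the Euclidean metrics, with the following properties. Each $\Delta(\omega)=\{u_j(\omega)\}_j$ is the vertex set of a regular simplex, and $\Delta(-\omega)=-\Delta(\omega)$. Moreover, for all $i,j$ and $\theta=d(\omega,\omega')$,
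$$\langle u_i(\omega),u_j(\omega')\rangle\ge-\kappa-\sin^2\frac\theta2-\frac1{10}\sin\theta. \tag{5}$$

*Proof.* Let $h=2^{\lfloor\log_2(m+1)\rfloor}$ and $\ell=m+1-h$, so that $2\ell<m+1$. Fix a regular simplex $p_1,\dots,p_{m+2}\in S^m$. Let $j\mapsto j^*$ exchange $2i-1$ and $2i$ for $i\le\ell$, and fix the other indices.

The $\ell$ vectors $p_{2i-1}-p_{2i}$ are mutually orthogonal, so their orthogonal complement $W\subset V$ has dimension $h$. We have
$$a_j:=\tfrac12(p_j-p_{j^*})\perp W,\qquad b_j:=\tfrac12(p_j+p_{j^*})\in W.$$

Since $k\le R_m$, the Hurwitz–Radon theorem [S] gives a linear map $\omega\mapsto J_\omega$ from $\mathbb R^k$ to $\operatorname{End}(W)$ with $J_\omega^{\mathsf T}J_\omega=|\omega|^2I$. We claim that it can be chosen so that
$$|\langle J_\omega b_i,J_\xi b_j\rangle|\le\tfrac1{10}\quad\text{for all $i,j$ and all orthonormal pairs }\omega,\xi. \tag{6}$$

Write $J_\alpha=J_{e_\alpha}$. By polarization, $S_{\alpha\beta}=J_\alpha^{\mathsf T}J_\beta$ is skew-symmetric and orthogonal for $\alpha\ne\beta$. Let $O\in O(W)$ be Haar-distributed. By skew-symmetry,
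$$\langle Ob_i,S_{\alpha\beta}Ob_j\rangle=\langle Ob_i,S_{\alpha\beta}Ob'\rangle,$$
where $b'$ is the component of $b_j$ orthogonal to $b_i$. Given $Ob_i$, the vector $Ob'$ is uniform on a sphere of radius at most one in $(Ob_i)^\perp\cap W$.

By (F1), all these inner products have absolute value at most $1/(10k)$, except with probability at most
$$2k^2(m+2)^2e^{-(h-1)/(200k^2)}<1.$$
Here we used $h>m/2$ and $k\le2\log_2(m+1)+2$. For orthonormal $\omega,\xi$ we have $J_\omega^{\mathsf T}J_\xi=\sum_{\alpha\ne\beta}\omega_\alpha\xi_\beta S_{\alpha\beta}$ and $\sum|\omega_\alpha\xi_\beta|\le k$. So replacing $J_\omega$ by $J_\omega O$, for a suitable $O$, gives (6).

Define $u_j(\omega)=a_j+J_\omega b_j$. These maps are 1-Lipschitz. For each unit $\omega$, the points $u_j(\omega)$ are the images of the $p_j$ under one linear isometry of $V$. Also $u_j(-\omega)=-u_{j^*}(\omega)$.

Write $\omega'=\cos\theta\,\omega+\sin\theta\,\xi$ with $\xi$ a unit vector orthogonal to $\omega$; for $k=1$ the second term is absent. Then
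$$\langle u_i(\omega),u_j(\omega')\rangle=\langle p_i,p_j\rangle-(1-\cos\theta)\langle b_i,b_j\rangle+\sin\theta\,\langle J_\omega b_i,J_\xi b_j\rangle .$$
If $i\ne j$, then $\langle p_i,p_j\rangle=-\kappa$ and $\langle b_i,b_j\rangle=\frac12\langle p_i,p_j+p_{j^*}\rangle\le\frac12$. If $i=j$, the first two terms sum to at least $\cos\theta\ge-\sin^2(\theta/2)$. In both cases (6) gives (5). ∎

### 5.2 The relation

Set $\varepsilon=10^{-5}$, $r=0.95$ and $\beta=1/50$. Then $\eta=2\varepsilon/r^2\le3\varepsilon$ and $r\le\sqrt{m/(n+1)}-\varepsilon$.

Let $T$ be the union of the sets $\Delta(\omega)$ over an $\varepsilon$-net of $S^{k-1}$. By (F3) we may take $|T|\le(m+2)(3/\varepsilon)^k$. Every vertex of every $\Delta(\omega)$ lies within Euclidean distance $\varepsilon$ of $T$. For $m\ge10^{15}$,
$$\log\frac{2000(|T|+n+1)}\varepsilon\le40\log(m+2)\le\frac{m\varepsilon^2}8,$$
so (4) holds. Let $Q$ be given by Lemma 5.

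Write $x\in S^n$ as $(v,z)\in V\oplus\mathbb R^k$. Call $x$ *inner* if $|v|\le\frac12$, and *outer* otherwise. Call $q$ *admissible* for $x$ if:

- $x$ is inner, $q\in\Delta(z/|z|)$ and $\langle q,v\rangle\ge0$; or
- $x$ is outer and $q\in Q(x)$.

Every $x$ has an admissible $q$. For inner points this holds because the vertices of $\Delta(z/|z|)$ sum to zero. Define
$$R=\Big\{\Big(x,\frac{q+\beta v}{|q+\beta v|}\Big):\ q\text{ is admissible for }x=(v,z)\Big\}.$$

Put $Y=q+\beta v$. For inner points $\langle q,v\rangle\ge0$. For outer points $\langle q,v\rangle\ge-3\varepsilon$ and $|v|^2>\frac14$. In both cases
$$|Y|\ge1\qquad\text{and}\qquad\langle Y,x\rangle=\langle Y,v\rangle\ge0 .$$
Thus $R$ is well defined, is odd, and projects onto $S^n$. Moreover, $d(x,y)\le\pi/2$ for every $(x,y)\in R$.

### 5.3 The distortion

Let $\gamma=\arccos\kappa=\pi-\zeta_m$. Take $(x,y),(x',y')\in R$, coming from $q,q'$, with $\delta=d(x,x')\le\gamma$. Since $|v-v'|\le\delta$, expanding the inner product gives
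$$\langle Y,Y'\rangle\ge\langle q,q'\rangle+\beta\big(\langle q,v\rangle+\langle q',v'\rangle\big)+\beta^2\max\{|v|,|v'|\}^2-(2\beta+\beta^2)\delta. \tag{7}$$
Note that $2\beta+\beta^2<0.05$.

*Both points are inner.* Let $\theta$ be the angle between $z$ and $z'$. By (3), $\sin\frac\theta2\le\frac2{\sqrt3}\sin\frac\delta2$. By convexity, $\sin^2\frac\delta2\le\delta/\pi$ on $[0,\frac\pi2]$. So (5) gives
$$\langle q,q'\rangle\ge-\kappa-\Big(\frac4{3\pi}+\frac1{5\sqrt3}\Big)\delta\ge-\kappa-0.55\,\delta .$$
By (7), $\langle Y,Y'\rangle\ge-\kappa-0.6\,\delta$.

*At least one point is outer.* If both are outer, Lemma 5(b) gives $\langle q,q'\rangle\ge-\delta/1.9-3\varepsilon$. If exactly one is outer, Lemma 5(a) and the choice of $T$ give $\langle q,q'\rangle\ge-4\varepsilon$. In either case (7) yields
$$\langle Y,Y'\rangle\ge\frac{\beta^2}4-4\varepsilon-6\beta\varepsilon-0.6\,\delta\ge-0.6\,\delta,$$
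because $\beta^2/4=10\varepsilon$.

Since $|Y|,|Y'|\ge1$, we obtain $\langle y,y'\rangle\ge-\kappa-0.6\,\delta$ in all cases. By concavity of $\delta\mapsto\cos(\gamma-\delta)$ on $[0,\gamma]$,
$$\cos(\gamma-\delta)\ge\kappa+\frac{1-\kappa}\gamma\,\delta\ge\kappa+0.6\,\delta .$$
Lemma 4 gives $g_{m,n}\le\zeta_m/2$, and (1) gives equality. ∎

## 6. Proof of Theorem 1(b)

Let $\gamma=\arccos\frac13$ and $\zeta=\zeta_2=\pi-\gamma$. Then $\gamma<71^\circ$, $\sin\gamma=\frac{2\sqrt2}3$ and $\cos^2\frac\gamma2=\frac23$.

Identify $V$ with $\mathbb C\times\mathbb R$. For $\omega=e^{it}\in S^1$, consider the regular tetrahedron
$$\Delta(\omega)=\Big\{\Big(\sqrt{2/3}\;e^{i(t+j\pi)/2},\ (-1)^j/\sqrt3\Big):\ j\in\mathbb Z\Big\}.$$
It depends only on $\omega$, and $\Delta(-\omega)=-\Delta(\omega)$. Every point of $S^2$ is within distance $\gamma$ of one of its vertices. The vertices move with speed $1/\sqrt6$, so
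$$d(p,p')\le\zeta+d(\omega,\omega')/\sqrt6\qquad\text{for }p\in\Delta(\omega),\ p'\in\Delta(\omega'). \tag{8}$$

Write $x\in S^4$ as $(rw,s\omega)$, with $w\in S^2$, $\omega\in S^1$, $r,s\ge0$ and $r^2+s^2=1$. For every such representation, and every $p\in\Delta(\omega)$ with $d(p,w)\le\gamma$, relate $x$ to
$$y=\begin{cases}p&\text{if }r^2\le5/8\quad(x\text{ is inner}),\\ (p+w)/|p+w|&\text{if }r^2>5/8\quad(x\text{ is outer}).\end{cases}$$
This relation is odd, projects onto $S^4$, and satisfies $\langle x,y\rangle\ge0$. For outer points, $y$ is within $\gamma/2$ of both $p$ and $w$.

By Lemma 4 and (1), it remains to prove $d(y,y')\le\zeta+\delta$ whenever $\delta=d(x,x')\le\gamma$. Put $\varphi=d(w,w')$ and $\theta=d(\omega,\omega')$.

**Both points are inner.** By (3),
$$\sin\tfrac\theta2\le\sqrt{8/3}\,\sin\tfrac\delta2=2\cos\tfrac\gamma2\sin\tfrac\delta2\le\sin\delta.$$
Hence $\theta\le2\delta$, and (8) gives the claim.

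**Both points are outer.** By (3) and $\cos\frac\delta2\ge\sqrt2\sin\frac\delta2$,
$$\sin\tfrac\varphi2\le\sqrt2\sin\tfrac\delta2\le\tfrac13\cos\tfrac\delta2+\tfrac{2\sqrt2}3\sin\tfrac\delta2=\cos(\gamma-\tfrac\delta2).$$
Hence $\varphi\le\pi-2\gamma+\delta$, and $d(y,y')\le\gamma+\varphi\le\zeta+\delta$.

**The point $x$ is inner and $x'$ is outer.** If $\varphi\le\delta$, then $d(y,y')\le\frac32\gamma+\delta\le\zeta+\delta$. So assume $\varphi>\delta$.

We have $0<\cos\delta=rr'\cos\varphi+ss'\cos\theta$ and $rr'+ss'\le1$. This forces $\theta\le\delta\le\gamma$, and hence $\theta\le\frac43\sin\theta$.

Put $\bar\varphi=\min\{\varphi,\frac\pi2\}\ge\theta$. By Cauchy–Schwarz, $\cos^2\delta\le r'^2\cos^2\bar\varphi+s'^2\cos^2\theta$. Since $r'^2\ge\frac58$,
$$\sin^2\delta\ge\tfrac58\sin^2\bar\varphi+\tfrac38\sin^2\theta. \tag{9}$$

By (8), $d(y,y')\le\zeta+\theta/\sqrt6+\gamma/2$. So the claim holds whenever
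$$\gamma/2+\theta/\sqrt6\le\delta. \tag{10}$$

- If $\delta\ge\pi/3$, then (10) holds, because $\theta\le\delta$ and $(1-1/\sqrt6)\,60^\circ>35.5^\circ>\gamma/2$.
- If $\varphi\ge\gamma$, then (10) also holds. Indeed, $\sin^2$ is 1-Lipschitz, so the AM–GM inequality and (9) give
$$\sin^2\Big(\frac\gamma2+\frac\theta{\sqrt6}\Big)\le\frac13+\frac\theta{\sqrt6}\le\frac13+\frac{\sin\theta}{\sqrt3}\le\frac59+\frac38\sin^2\theta\le\sin^2\delta,$$
and both angles lie in $[0,\frac\pi2]$.

It remains to treat $\delta<\pi/3$ and $\varphi<\gamma$. We have
$$\langle p,p'\rangle\ge-\tfrac13-\tfrac\theta{\sqrt6},\qquad\langle p,w'\rangle\ge\tfrac13-2\sin\tfrac\varphi2,\qquad|p'+w'|\ge\tfrac4{\sqrt6}.$$
Using $\cos\frac\varphi2\ge\sqrt{2/3}$, and then Cauchy–Schwarz with (9), we get
$$-\langle y,y'\rangle\le\frac\theta4+\frac{\sqrt6}2\sin\frac\varphi2\le\frac13\sin\theta+\frac34\sin\varphi\le\sqrt{\frac8{27}+\frac9{10}}\,\sin\delta\le1.1\sin\delta .$$
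Since $\delta<\pi/3$,
$$\cos(\gamma-\delta)\ge\Big(\frac1{3\sqrt3}+\frac{2\sqrt2}3\Big)\sin\delta\ge1.1\sin\delta.$$
Thus $\langle y,y'\rangle\ge-\cos(\gamma-\delta)$, as required. ∎

## 7. Proof of Theorem 3

**Lemma 7.** Let $\rho>0$. Suppose that $S^n$ is covered by $N$ closed caps of radius $\frac\pi2-\rho$, and that $2N(4\rho)^m\le1$. Then $g_{m,n}\le\frac\pi2-\rho$.

*Proof.* Let $x_1,\dots,x_N$ be the centres of the caps. A cap of radius $t\le\pi/2$ in $S^m$ has normalized measure at most $\frac12\sin^mt\le\frac12t^m$ (see [LMW1, Section 2]). So we can greedily choose points $y_{i,j}\in S^m$, for $i\le N$ and $j\in\{1,2\}$, such that the $4N$ points $\pm y_{i,j}$ are pairwise at distance at least $4\rho$.

Let $R$ consist of all pairs $(x,\sigma y_{i,j})$, with $\sigma=\pm1$, such that
$$d(x,\sigma x_i)\le\tfrac\pi2-\rho\qquad\text{and}\qquad d(x,\sigma y_{i,j})\le\pi-2\rho.$$
This relation is odd. It projects onto $S^n$, because $-x$ cannot be at distance less than $2\rho$ from both $y_{i,1}$ and $y_{i,2}$.

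Take $(x,y),(x',y')\in R$. If $y'\ne-y$, then $d(y,y')\le\pi-4\rho$. If $y'=-y$, then $x$ and $x'$ lie in opposite caps of radius $\frac\pi2-\rho$, so $d(x,x')\ge2\rho$. Lemma 4 therefore applies with $\gamma=2\rho$. ∎

**The asymptotic lower bound.** Fix $0<a<1$, and choose $s>0$ and $b<1$ with $a^2(1+2s)^2<b$. Put
$$\lambda=\frac nm,\qquad\rho=a\sqrt{\frac{(m-2)\log\lambda}n}.$$
We show that $g_{m,n}\le\frac\pi2-\rho$ for all $m\ge3$, once $\lambda$ is large in terms of $a,s,b$ only. Note that
$$a\sqrt{\frac{\log\lambda}{3\lambda}}\le\rho\le\sqrt{\frac{\log\lambda}\lambda},\qquad\rho\sqrt n\ge a\sqrt{\log\lambda}.$$
In particular, $\rho\to0$ and $\rho\sqrt n\to\infty$ as $\lambda\to\infty$, uniformly in $m$.

By (F3), for large $\lambda$ the sphere $S^n$ has a geodesic $s\rho$-net with fewer than $\lambda^n$ points. A cap of radius $\frac\pi2-(1+s)\rho$ has normalized measure
$$\frac{\int_{(1+s)\rho}^{\pi/2}\cos^{n-1}t\,dt}{\int_{-\pi/2}^{\pi/2}\cos^{n-1}t\,dt}\ \ge\ s\rho\sqrt{\frac{n-1}{2\pi}}\,\cos^n\big((1+2s)\rho\big)\ \ge\ \lambda^{-b(m-2)/2}.$$
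The first step uses $\cos t\le e^{-t^2/2}$ in the denominator. The second holds for large $\lambda$, because $-\log\cos t\sim t^2/2$ as $t\to0$.

Choose $N=\lceil\lambda^{b(m-2)/2}\,n\log\lambda\rceil$ such caps independently and uniformly. A given net point is uncovered with probability at most $\lambda^{-n}$, so some choice covers the whole net. The concentric caps of radius $\frac\pi2-\rho$ then cover $S^n$.

Using $n=\lambda m$ and $m-2\ge m/3$, we find for large $\lambda$ that
$$2N(4\rho)^m\le4m\log\lambda\,(16\log\lambda)^{m/2}\,\lambda^{-(1-b)(m-2)/2}\le\Big(16\,\lambda^{-(1-b)/6}\log\lambda\Big)^m\le1 .$$
Lemma 7 gives $g_{m,n}\le\frac\pi2-\rho$. Since $a<1$ was arbitrary, the asymptotic lower bound follows.

**The uniform lower bound.** The case $a=\frac12$ gives the required bound for $n/m\ge\Lambda$, where $\Lambda\ge2$ is an absolute constant.

For $n/m\le\Lambda$, Theorem 2 gives $\frac\pi2-g_{m,n}\ge\frac12\arcsin(\Lambda^{-1/2})$ for all but finitely many pairs $(m,n)$. For the remaining pairs, $\frac\pi2-g_{m,n}>0$ by (1). Since $\frac mn\log\frac{en}m\le1$, a single constant $c>0$ works for all $3\le m<n$.

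Both upper bounds follow from (2). ∎
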